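\documentclass[runningheads]{llncs}
\usepackage{enumitem}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{url}

\newcommand{\tuple}{\vec}
\newcommand{\const}[1][\cdot]{{=}(#1)}
\newcommand{\A}{\mathfrak A}
\newcommand{\M}{\mathfrak M}
\newcommand{\All}{\mathbf{All}}
\newcommand{\cneg}{{\sim}}
\newcommand{\FO}{\mathbf{FO}}
\newcommand{\D}{\mathbf D}
\newcommand{\DD}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\TT}{\mathcal T}

\begin{document}
\title{A Short Proof of the Characterization of\\ Doubly Strongly First Order Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Doubly Strongly First Order Dependencies: A Short Proof}
\institute{}
\maketitle

\begin{abstract}
In Team Semantics, a dependency atom is doubly strongly first order if First Order Logic gains no expressive power when the atom and its complement are added to it. Galliani characterized the relativizable atoms with this property by means of a normal form. This work gives a short, self-contained proof of that characterization. The theory of maximal relations on which the original argument rests is replaced by one lemma, obtained from the Baire Category Theorem, compactness and the pigeonhole principle. The new proof does not use relativizability, so the characterization holds for all dependencies.
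\end{abstract}

\section{Introduction}
In Team Semantics \cite{hodges97,vaananen07} a formula is evaluated on a set of assignments. This makes room for atoms that describe the whole relation formed by the values of some variables. Such an atom may be given by a very simple first order condition and still lead far beyond First Order Logic: functional dependence, for example, yields all of Existential Second Order Logic \cite{vaananen07}. The atoms that add no expressive power to sentences are called \emph{strongly first order} \cite{galliani2016strongly}.

Much of what is known about these atoms is due to Galliani. He proved that first order upwards closed atoms are strongly first order \cite{galliani2015upwards}. He then characterized the strongly first order atoms among the downwards closed \cite{galliani2019characterizing}, non-jumping \cite{galliani2019nonjumping}, union closed \cite{galliani2022union} and disjunctive embedded \cite{galliani2025ded} dependencies. Each of these characterizations assumes \emph{relativizability} or the stronger condition of domain independence.

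Our subject is his theorem on \emph{doubly} strongly first order dependencies \cite{galliani2021doubly,galliani2025doubly}. It says that a relativizable dependency $\D$ and its complement $\cneg\D$ are strongly first order, separately or jointly, exactly when $\D$ is a Boolean combination of sentences about the size of the domain and sentences of the form $\exists \tuple y \forall \tuple x (R \tuple x \rightarrow \theta(\tuple x, \tuple y))$, with $\theta$ over the empty signature.

The original proof\footnote{Our comparison is with the arXiv text of \cite{galliani2021doubly}. Of the journal version \cite{galliani2025doubly} we have seen the abstract, which retains the restriction to relativizable atoms.} imports two substantial results about downwards closed dependencies from \cite{galliani2019characterizing}: maximal satisfying relations exist, and they are definable from equality with parameters. It transfers these results to arbitrary dependencies and to certain restrictions of them, checking at each step that relativizability is preserved. It then applies them to both $\D$ and $\cneg\D$ in an induction that builds longer and longer alternating chains. The converse direction draws on several safety theorems \cite{galliani2016strongly,galliani2019nonjumping,galliani2020safe}.

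The proof given here uses none of these results. Its new ingredient is Lemma \ref{lem:main}, which produces a definable member of $\D$ between a given member and a given definable bound, without looking for a maximal one. Applying this lemma alternately to $\D$ and $\cneg\D$ gives an infinite descending chain at once. Beyond the basic properties of Team Semantics, we rely only on the Compactness, L\"owenheim-Skolem and Baire Category theorems. Relativizability is never needed, which answers a question raised at the end of \cite{galliani2021doubly}.

Several ingredients are not new. The idea of bounding a strongly first order dependency by definable relations comes from \cite{galliani2019characterizing}. The exclusion of alternating chains (Lemma \ref{lem:chain}, in a descending form), the formulas that translate the normal form, and the final compactness step follow \cite{galliani2021doubly}. Proposition \ref{propo:translate} condenses the method of \cite{galliani2015upwards}. Lemma \ref{lem:baire} is a version of a classical argument in definability theory, associated with the Chang-Makkai Theorem \cite{chang64,makkai64} and with the work of Kueker \cite{kueker68} and Reyes \cite{reyes70}.

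\section{Preliminaries}
\subsection{Notation}
As in \cite{galliani2021doubly}, every model $\M$ has a domain $M$ with at least two elements. Formulas evaluated in teams are in Negation Normal Form, and for first order $\phi$ we write $\lnot\phi$ for the Negation Normal Form of its negation. The word ``countable'' includes ``finite''. A relation $P \subseteq M^{k+1}$ is regarded as a family of $k$-ary relations indexed by $M$, with members
\[
	P_i = \{\tuple m \in M^k : (i, \tuple m) \in P\}.
\]
For two logics, $\mathbf L_1 \equiv \mathbf L_2$ means that their sentences define the same classes of models.

\subsection{Team Semantics}
A \emph{team} $X$ over $\M$ is a set of assignments into $M$ that share a finite domain of variables. We put $X(\tuple v) = \{s(\tuple v) : s \in X\}$. We use the lax semantics:
\begin{description}
	\item[TS-lit:] For a literal $\lambda$, $\M \models_X \lambda$ iff every $s \in X$ satisfies $\lambda$;
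	\item[TS-$\wedge$:] $\M \models_X \phi_1 \wedge \phi_2$ iff $X$ satisfies both conjuncts;
	\item[TS-$\vee$:] $\M \models_X \phi_1 \vee \phi_2$ iff $X = Y_1 \cup Y_2$ with $\M \models_{Y_1} \phi_1$ and $\M \models_{Y_2} \phi_2$;
	\item[TS-$\exists$:] $\M \models_X \exists u \phi$ iff $\phi$ is satisfied by $X[H/u] = \{s[m/u] : s \in X, m \in H(s)\}$ for some $H$ that maps each $s \in X$ to a nonempty subset of $M$;
	\item[TS-$\forall$:] $\M \models_X \forall u \phi$ iff $\phi$ is satisfied by $X[M/u] = \{s[m/u] : s \in X, m \in M\}$.
\end{description}
A sentence is true if the team $\{\emptyset\}$ satisfies it. A block $\exists \tuple u$ amounts to choosing a nonempty set of tuples for each assignment. A team satisfies a first order formula exactly when each of its assignments does (\cite{vaananen07}, Corollary 3.32). We use these two standard facts without comment.

\begin{definition}[Generalized Dependency \cite{kuusisto2015double}]
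	A $k$-ary \emph{dependency} is an isomorphism-closed class $\D$ of models $(M, R)$ with $R \subseteq M^k$. Its atoms obey the rule
	\[
		\M \models_X \D \tuple v \iff (M, X(\tuple v)) \in \D.
	\]
	Its \emph{complement} $\cneg\D$ consists of the models $(M,R)$ outside $\D$. We call $\D$ \emph{first order} if it is the class of models of a first order sentence $\D(R)$.
\end{definition}

We will also need the following atoms and connectives:
\begin{description}
	\item[Constancy:] $\M \models_X \const[\tuple w]$ iff $X(\tuple w)$ has at most one element;
	\item[Totality:] $\M \models_X \All(\tuple w)$ iff $X(\tuple w) = M^{|\tuple w|}$;
	\item[Sentence atoms:] $\M \models_X [\psi]$ iff $\M \models \psi$, for a first order sentence $\psi$;
	\item[Global disjunction:] $\M \models_X \phi_1 \sqcup \phi_2$ iff $\M \models_X \phi_1$ or $\M \models_X \phi_2$;
	\item[Contradictory negation:] $\M \models_X \cneg\phi$ iff $\M \not\models_X \phi$.
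\end{description}
The family of the atoms $[\psi]$ with $\psi$ over the empty signature is denoted by $\DD_0$. We write $\FO(\ldots)$ for First Order Logic extended by the listed atoms and connectives. In such a list, $\cneg_0$ allows $\cneg$ in front of literals and dependency atoms only. A dependency $\D$ is \emph{definable} in a logic if each atom $\D\tuple v$ is equivalent to a formula of that logic over the empty signature with no other free variables.

\subsection{Strongly First Order Dependencies}
\begin{definition}
	A family $\DD$ of dependencies is \emph{strongly first order} if $\FO(\DD) \equiv \FO$. It is \emph{doubly strongly first order} if $\DD \cup \{\cneg\D : \D \in \DD\}$ is strongly first order. A single dependency $\D$ is treated as the family $\{\D\}$.
\end{definition}

For a unary predicate $U$, the relativized atom $\D^{(U)}\tuple v$ holds in $X$ if $(U^\M, X(\tuple v))$ is a model belonging to $\D$. The dependency is \emph{relativizable} if every sentence of $\FO(\D^{(U)})$ has an equivalent in $\FO(\D)$. This notion will reappear only in Corollary \ref{coro:rel}.

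\subsection{Definable Relations and Domination}
\label{subsec:definable}
Fix a countable domain $M$ and an arity $k$. A \emph{copy} of $R \subseteq M^k$ is its image $\pi R$ under a permutation $\pi$ of $M$. A relation is \emph{definable} if it has the form
\[
	\theta(M, \tuple a) = \{\tuple m \in M^k : M \models \theta(\tuple m, \tuple a)\}
\]
for a first order $\theta$ over the empty signature and a tuple $\tuple a$ of parameters. There are countably many definable relations, and they are closed under copies and Boolean operations.

For finite $F \subseteq M$, let $G_F$ be the group of permutations that fix $F$ pointwise. It has finitely many orbits on $M^k$, each described by equalities and inequalities with parameters in $F$. Hence \emph{a relation is definable if and only if it is invariant under some $G_F$}.

\begin{definition}[Domination]
	For $R, S \subseteq M^k$, we write $R \preceq S$, and say that $S$ \emph{dominates} $R$, if every definable relation that contains $S$ contains a copy of $R$.
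\end{definition}
Domination is reflexive and transitive, and it is not affected by replacing either side with a copy. If $T$ is definable, $R \preceq T$ just says that $R$ is contained in a copy of $T$.

We call a sentence $\exists \tuple y \forall \tuple x (R\tuple x \rightarrow \theta(\tuple x, \tuple y))$, with $\theta$ over the empty signature, a \emph{bounding sentence}. A property of relations on $M$ is \emph{first order} if some first order sentence expresses it in all models with domain $M$.

\begin{proposition}
	\label{propo:dom}
	Let $T \subseteq M^k$ be definable.
	\begin{enumerate}[label=(\alph*)]
		\item The property ``$R \preceq T$'' of $R$ is expressed by a bounding sentence. The property ``some $P_i$ contains a copy of $T$'' of $P$ is first order.
		\item If $(M,R)$ and $(M,S)$ satisfy the same bounding sentences, then $R \preceq S \preceq R$.
		\item If $T \preceq R \preceq T$, then $R$ is a copy of $T$.
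	\end{enumerate}
\end{proposition}
\begin{proof}
	(a) Write $T = \theta(M, \tuple a)$, and let $\tau(\tuple y)$ state all the equalities and inequalities that hold among the entries of $\tuple a$. The copies of $T$ are the relations $\theta(M, \tuple b)$ with $M \models \tau(\tuple b)$. So the two properties are expressed by
	\[
		\exists \tuple y \forall \tuple x (R \tuple x \rightarrow \tau(\tuple y) \wedge \theta(\tuple x, \tuple y))
		\quad\text{and}\quad
		\exists i \exists \tuple y (\tau(\tuple y) \wedge \forall \tuple x (\theta(\tuple x, \tuple y) \rightarrow P i \tuple x)).
	\]

	(b) By (a), $R$ and $S$ are dominated by the same definable relations. In particular, a definable relation that contains one of them contains a copy of the other.

	(c) After replacing $R$ with a copy, we have $R \subseteq T$. Suppose that $\tuple t \in T \setminus R$. Then $T \setminus \{\tuple t\}$ is definable and contains $R$, so it contains a copy $\pi T$. This copy depends only on the values of $\pi$ on the parameters of $T$. We may therefore assume that $\pi$ moves finitely many elements, and so has finite order $n$. From $\pi T \subseteq T$ we get $T = \pi^n T \subseteq \pi T \subseteq T \setminus \{\tuple t\}$, which is absurd. \qed
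\end{proof}

\section{Constancy, Totality and Limited Contradictions}
One induction provides everything that the easy direction of the characterization requires. It also covers negated literals, which will let us treat $\cneg_0$ at no extra cost.

\begin{proposition}
	\label{propo:translate}
	Every sentence built from literals $\lambda$, their contradictory negations $\cneg\lambda$, and constancy, totality and sentence atoms by means of $\wedge$, $\vee$, $\sqcup$, $\exists$ and $\forall$ is equivalent to a first order sentence.
\end{proposition}
\begin{proof}
	Let $\phi$ be a formula of this kind, and let $\tuple v$ list distinct variables that include its free ones. We identify a team $X$ with domain $\tuple v$ and the relation $X(\tuple v)$. We will define first order formulas $\alpha(\tuple v, \tuple c)$ and $\beta(Z, \tuple c)$, where the variables $\tuple c$ are new and $Z$ is a new relation symbol that occurs only positively, such that
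	\begin{equation}
		\M \models_X \phi \iff \text{for some values of } \tuple c, \ \ X \subseteq \alpha \text{ and } \M \models \beta(X, \tuple c).
		\label{eq:invariant}
	\end{equation}
	Here $\alpha$ also denotes the set of the assignments that satisfy it for the given values of $\tuple c$. In the table, $\alpha_i$ and $\beta_i$ belong to $\phi_i$, different subformulas have disjoint tuples of parameters, and $d, e$ are two further parameters.
	\[
	\renewcommand{\arraystretch}{1.2}
	\begin{array}{l@{\quad}|@{\quad}l@{\quad}|@{\quad}l}
		\phi & \alpha & \beta\\ \hline
		\lambda & \lambda & \top\\
		\cneg\lambda & \top & \exists \tuple v (Z \tuple v \wedge \lnot\lambda)\\
		\const[\tuple w] & \tuple w = \tuple c & \top\\
		\All(\tuple w) & \top & \forall \tuple z \exists \tuple v (Z \tuple v \wedge \tuple w = \tuple z)\\
		{[\psi]} & \top & \psi\\
		\phi_1 \wedge \phi_2 & \alpha_1 \wedge \alpha_2 & \beta_1 \wedge \beta_2\\
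		\phi_1 \sqcup \phi_2 & (d = e \wedge \alpha_1) \vee (d \neq e \wedge \alpha_2) & (d = e \wedge \beta_1) \vee (d \neq e \wedge \beta_2)\\
		\phi_1 \vee \phi_2 & \alpha_1 \vee \alpha_2 & \beta_1(Z \cap \alpha_1) \wedge \beta_2(Z \cap \alpha_2)\\
		\exists u \phi_1 & \exists u \alpha_1 & \beta_1(Z[M/u] \cap \alpha_1)\\
		\forall u \phi_1 & \forall u \alpha_1 & \beta_1(Z[M/u])
	\end{array}
	\]
	The relations substituted in the last three rows are defined positively from $Z$. In particular, $Z[M/u]$ is defined by $\exists u Z \tuple v$.

	Only the rows for $\vee$ and $\exists$ need an argument. Suppose that $X = Y_1 \cup Y_2$, where each $Y_i$ satisfies $\phi_i$. For suitable parameters we have $Y_i \subseteq X \cap \alpha_i$, so $X \subseteq \alpha_1 \vee \alpha_2$, and $\beta_i(X \cap \alpha_i)$ holds by positivity. Conversely, if the right side of (\ref{eq:invariant}) holds, the teams $Y_i = X \cap \alpha_i$ form a suitable split.

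	Similarly, if $X[H/u]$ satisfies $\phi_1$, then $X[H/u] \subseteq X[M/u] \cap \alpha_1$ for suitable parameters. Thus $X \subseteq \exists u \alpha_1$, and positivity gives $\beta$. For the converse, take $H(s) = \{m : s[m/u] \in \alpha_1\}$.

	When $\phi$ is a sentence, take $\tuple v$ empty and $X = \{\emptyset\}$. Then (\ref{eq:invariant}) shows that $\phi$ is equivalent to $\exists \tuple c (\alpha \wedge \beta(\top, \tuple c))$. \qed
\end{proof}

\section{Characterizing Doubly Strongly First Order Dependencies}
The assumption that a dependency is strongly first order will be used for three sentences only.

\begin{lemma}
	\label{lem:three}
	If $\D$ is strongly first order, each of the following conditions is expressed by a first order sentence:
	\begin{enumerate}[label=(\alph*)]
		\item on $(M, R)$: that $(M, R) \in \D$;
		\item on $(M, I, Q)$: that $(M, \bigcup_{j \in J} Q_j) \in \D$ for some nonempty $J \subseteq I$;
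		\item on $(M, B, P)$: that some $S \subseteq B$ with $(M,S) \in \D$ is contained in no $P_i$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	It is enough to express the three conditions in $\FO(\D)$. We use
	\begin{align*}
		\text{(a)}\quad & \forall \tuple x (\lnot R \tuple x \vee (R \tuple x \wedge \D \tuple x)),\\
		\text{(b)}\quad & \exists j (I j \wedge \forall \tuple x (\lnot Q j \tuple x \vee (Q j \tuple x \wedge \D \tuple x))),\\
		\text{(c)}\quad & \forall i \forall u \exists \tuple x (B \tuple x \wedge (i = u \vee \lnot P i \tuple x) \wedge \D \tuple x).
	\end{align*}
	In (a) and (b) there is only one way to split the team at the disjunction. The values of $\tuple x$ that reach $\D \tuple x$ form $R$ in the first case. In the second they form $\bigcup_{j \in J} Q_j$, where $J$ is the set of values chosen for $j$.

	If (c) is true, let $S$ be the set of all values chosen for $\tuple x$. Then $S \subseteq B$ and $(M,S) \in \D$. For each $i$, a value chosen at a pair $(i,u)$ with $u \neq i$ lies in $S \setminus P_i$. Conversely, given $S$, choose for $\tuple x$ all of $S$ when $i = u$, and all of $S \setminus P_i$ when $i \neq u$. \qed
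\end{proof}

In the next three lemmas $M$ is a countably infinite domain. We abbreviate $(M,R) \in \D$ to $R \in \D$. The first lemma does not involve dependencies.

\begin{lemma}
	\label{lem:baire}
	Let $R \subseteq M^k$ and $P \subseteq M^{k+1}$. If each copy of $R$ is contained in some $P_i$, then there is a definable $T \supseteq R$ such that some $P_i$ contains a copy of $T$.
\end{lemma}
\begin{proof}
	With the topology of pointwise convergence, the permutations of $M$ form a Polish space in which the cosets $\sigma G_F$ are a basis. The countably many closed sets $\{\pi : \pi R \subseteq P_i\}$ cover this space. By the Baire Category Theorem \cite{kechris95}, one of them has nonempty interior, and so contains a coset $\sigma G_F$. The relation $T = \bigcup_{\pi \in G_F} \pi R$ is $G_F$-invariant and hence definable. It contains $R$, and $\sigma T \subseteq P_i$. \qed
\end{proof}

We come to the central step. Compactness will show that finitely many relations $T$ suffice for all the relevant applications of Lemma \ref{lem:baire}, and the pigeonhole principle will then put a suitable one of them in $\D$.

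\begin{lemma}
	\label{lem:main}
	Let $\D$ be strongly first order, let $S \in \D$, and let $B$ be a definable relation with $S \preceq B$. Then there is a definable $T \in \D$ with $S \preceq T \subseteq B$.
\end{lemma}
\begin{proof}
	Put $\K = \{R \in \D : R \preceq B\}$. This set contains $S$ and is closed under copies. Say that $P \subseteq M^{k+1}$ \emph{covers} $\K$ if each member of $\K$ is contained in some $P_i$.

	The property ``$R \in \K$'' is first order by Lemma \ref{lem:three}(a) and Proposition \ref{propo:dom}(a). So is ``$P$ covers $\K$''. Indeed, it says that the condition of Lemma \ref{lem:three}(c) fails for every copy of $B$, and we can quantify over these copies by quantifying over their parameters.

	\smallskip\noindent\textbf{Finitely many candidates.} By Lemma \ref{lem:baire}, whenever $R \in \K$ and $P$ covers $\K$, there is a definable $T$ such that
	\begin{equation}
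		R \preceq T \ \text{ and some $P_i$ contains a copy of $T$.}
		\label{eq:star}
	\end{equation}
	For each fixed $T$, (\ref{eq:star}) is a first order property of $(R,P)$ by Proposition \ref{propo:dom}(a). Consider the theory that consists of the sentences for ``$R \in \K$'' and ``$P$ covers $\K$'', the negations of (\ref{eq:star}) for all definable $T$, and axioms saying that the domain is infinite. It has no model with domain $M$, so by the L\"owenheim-Skolem Theorem it has no model at all. By compactness there is a \emph{finite} set $\TT$ of definable relations such that, whenever $R \in \K$ and $P$ covers $\K$, (\ref{eq:star}) holds for some $T \in \TT$.

	\smallskip\noindent\textbf{Claim.} \emph{For every $R \in \K$ there are $T \in \TT$ and $R' \in \K$ with $R \preceq T \preceq R'$.}

	Suppose that this fails for $R$, and let $\TT_R = \{T \in \TT : R \preceq T\}$. Take any $R' \in \K$. For each $T \in \TT_R$ we have $T \not\preceq R'$, so some definable superset of $R'$ contains no copy of $T$. The intersection of these finitely many supersets is a definable superset of $R'$ that contains no copy of any member of $\TT_R$. As $R'$ ranges over $\K$, only countably many such intersections arise, because they are all definable. List them, possibly with repetitions, as $(P_i)_{i \in M}$. Then $P$ covers $\K$, but (\ref{eq:star}) holds for no $T \in \TT$. This contradiction proves the claim.

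	\smallskip\noindent\textbf{Conclusion.} Starting from $S$ and applying the claim repeatedly, we obtain
	\[
		S \preceq T_0 \preceq R_1 \preceq T_1 \preceq R_2 \preceq \ldots
	\]
	with every $T_n$ in $\TT$ and every $R_n$ in $\K$. Since $\TT$ is finite, $T_m = T_n$ for some $m < n$. Then $T_m \preceq R_{m+1} \preceq T_m$, so $R_{m+1}$ is a copy of $T_m$ by Proposition \ref{propo:dom}(c). Hence $T_m \in \K$, and a copy of $T_m$ contained in $B$ is the required relation. \qed
\end{proof}

The last lemma says that a descending chain cannot keep entering and leaving $\D$.

\begin{lemma}
	\label{lem:chain}
	If $\D$ and $\cneg\D$ are strongly first order, there is no chain $Q_0 \supseteq Q_1 \supseteq \ldots$ of relations on $M$ such that $Q_n \in \D$ exactly when $n$ is even.
\end{lemma}
\begin{proof}
	Suppose that there is one. Identify $M$ with $\mathbb N$, and let $\M = (\mathbb N, <, E, Q)$, where $E$ is the set of even numbers and $Q$ encodes the chain. The union of a nonempty subfamily of the chain is its member of least index. So in $\M$,
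	\begin{enumerate}
		\item for no nonempty set $J$ of odd indices is $\bigcup_{j \in J} Q_j$ in $\D$;
		\item for no nonempty set $J$ of even indices is $\bigcup_{j \in J} Q_j$ in $\cneg\D$.
	\end{enumerate}
	By Lemma \ref{lem:three}(b), applied to $\D$ and to $\cneg\D$, both statements are first order. They therefore hold in a proper elementary extension of $\M$. There, each nonstandard index $j$ has a nonstandard predecessor $j-1$ of the opposite parity, and $Q_j \subseteq Q_{j-1}$. So the nonstandard odd indices and the nonstandard even indices give the same union. By the two statements, this union is neither in $\D$ nor in $\cneg\D$, which is impossible. \qed
\end{proof}

We can now prove the main theorem of \cite{galliani2021doubly}, with no hypothesis on $\D$.

\begin{theorem}
	\label{thm:main}
	For every dependency $\D$, the following are equivalent:
	\begin{enumerate}[label=\roman*)]
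		\item $\D$ is defined by a sentence of the form
		\begin{equation}
			\bigvee_{h=1}^{l} \Bigg( \psi_h \wedge \bigwedge_{i=1}^{n_h} \exists \tuple y^h_i \forall \tuple x (R \tuple x \rightarrow \theta^h_i(\tuple x, \tuple y^h_i)) \wedge \bigwedge_{j=1}^{n'_h} \lnot \exists \tuple z^h_j \forall \tuple x (R \tuple x \rightarrow \xi^h_j(\tuple x, \tuple z^h_j)) \Bigg)
			\label{eq:nf}
		\end{equation}
		in which the sentences $\psi_h$ and the formulas $\theta^h_i$, $\xi^h_j$ are first order and over the empty signature;
		\item $\D$ and $\cneg\D$ are definable in $\FO(\DD_0, \sqcup, \const, \All)$;
		\item $\D$ is doubly strongly first order;
		\item $\D$ and $\cneg\D$ are each strongly first order.
	\end{enumerate}
\end{theorem}
\begin{proof}
	Call a sentence \emph{basic} if it is a bounding sentence or a first order sentence over the empty signature. Condition i) says that $\D$ is defined by a Boolean combination of basic sentences, so it holds for $\cneg\D$ whenever it holds for $\D$.
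	\begin{description}
		\item[i) $\Rightarrow$ ii)] Consider a bounding sentence $\exists \tuple y \forall \tuple x (R \tuple x \rightarrow \theta(\tuple x, \tuple y))$, where we may take $\tuple y$ nonempty and disjoint from $\tuple v$. It is true in $(M, X(\tuple v))$ exactly when $X$ satisfies
		\[
			\exists \tuple y (\const[\tuple y] \wedge \theta(\tuple v, \tuple y)).
		\]
		It is false exactly when every $\tuple b$ has some $s \in X$ with $M \models \lnot\theta(s(\tuple v), \tuple b)$, and this is expressed by
		\[
			\top \vee \exists \tuple y (\All(\tuple y) \wedge \lnot\theta(\tuple v, \tuple y)).
		\]
		Indeed, this formula clearly implies the condition. For the converse, send to the right disjunct each $s$ that has at least one such $\tuple b$, and choose all of them as its values for $\tuple y$.

		Now translate (\ref{eq:nf}) using these two formulas, with $[\psi_h]$ for $\psi_h$ and $\sqcup$ for the outer disjunction. This defines $\D \tuple v$, and the same procedure applies to $\cneg\D$.

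		\item[ii) $\Rightarrow$ iii)] In a sentence of $\FO(\D, \cneg\D)$, replace the dependency atoms with their definitions and apply Proposition \ref{propo:translate}.

		\item[iii) $\Rightarrow$ iv)] Both $\FO(\D)$ and $\FO(\cneg\D)$ are fragments of $\FO(\D, \cneg\D)$.

		\item[iv) $\Rightarrow$ i)] By Lemma \ref{lem:three}(a), $\D$ is first order. We show that a model in $\D$ and a model outside $\D$ always disagree on some basic sentence.

		Suppose not. By the L\"owenheim-Skolem Theorem we may take the two models countable. They agree on the sentences over the empty signature, so they have the same size, and we may write them as $(M,R) \in \D$ and $(M,S) \notin \D$. Proposition \ref{propo:dom}(b) gives $R \preceq S \preceq R$. If $M$ is finite, then $S$ is definable, so $R$ is a copy of $S$ by Proposition \ref{propo:dom}(c). This is impossible, so $M$ is infinite.

		Put $Q_{-1} = M^k$, and assume that $Q_{n-1}$ is definable and dominates $R$ and $S$. Apply Lemma \ref{lem:main} with $B = Q_{n-1}$, to $\D$ and $R$ if $n$ is even, and to $\cneg\D$ and $S$ if $n$ is odd. We get a definable $Q_n \subseteq Q_{n-1}$ that lies in $\D$ exactly when $n$ is even. It dominates one of $R$ and $S$, and hence both. The resulting chain contradicts Lemma \ref{lem:chain}.

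		Thus, for each $\A \in \D$, the basic sentences and negated basic sentences true in $\A$ together entail $\D(R)$. By compactness, so does some finite conjunction $\eta_\A$ of them. Since $\D(R)$ is inconsistent with $\{\lnot\eta_\A : \A \in \D\}$, compactness also shows that it entails a finite disjunction of sentences $\eta_\A$. This disjunction is equivalent to $\D(R)$ and has the form (\ref{eq:nf}). \qed
	\end{description}
\end{proof}

The results of \cite{galliani2021doubly} on families of dependencies and on limited contradictions follow, again without relativizability.

\begin{corollary}
	For a family $\DD$ of dependencies, the following are equivalent: $\FO(\cneg_0, \DD) \equiv \FO$; $\DD$ is doubly strongly first order; each $\D \in \DD$ is doubly strongly first order.
\end{corollary}
\begin{proof}
	The formulas $\cneg(\D\tuple v)$ and $(\cneg\D)\tuple v$ are equivalent, so each condition implies the next. Assume the last one. By Theorem \ref{thm:main}, we can replace all the negated and unnegated $\DD$-atoms in a sentence of $\FO(\cneg_0, \DD)$ with formulas of $\FO(\DD_0, \sqcup, \const, \All)$. Proposition \ref{propo:translate} applies to the result. \qed
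\end{proof}

Finally, the hypothesis that we have dropped turns out to be a consequence of the conditions in the theorem.

\begin{corollary}
	\label{coro:rel}
	Every doubly strongly first order dependency is relativizable.
\end{corollary}
\begin{proof}
	Write $\D$ in the form (\ref{eq:nf}). The atom $\D^{(U)}\tuple v$ says that $U$ has at least two elements, that $X(\tuple v) \subseteq U^k$, and that $R := X(\tuple v)$ satisfies the relativization of (\ref{eq:nf}) to $U$. The first two conditions are expressed by a sentence atom and by literals. When they hold, the third is again of the form (\ref{eq:nf}), with components over the signature $\{U\}$. To see this, relativize each $\psi_h$, replace each $\theta(\tuple x, \tuple y)$ with $\bigwedge_{y \in \tuple y} Uy \wedge \theta^{(U)}(\tuple x, \tuple y)$, and treat each $\xi$ likewise. The translation in i) $\Rightarrow$ ii) and Proposition \ref{propo:translate} work over any signature. So every sentence of $\FO(\D^{(U)})$ has a first order equivalent. \qed
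\end{proof}

\section{Conclusions and Further Work}
The difficult direction of the characterization comes down to two facts. A strongly first order dependency has enough definable members (Lemma \ref{lem:main}), and a descending chain cannot alternate forever between such a dependency and a strongly first order complement (Lemma \ref{lem:chain}). Neither fact needs maximal relations or relativizability.

Lemma \ref{lem:main} assumes nothing about the complement of $\D$, so it may help to remove relativizability from other characterizations, such as that of \cite{galliani2019nonjumping}. It does not by itself describe all strongly first order dependencies, since it gives no information about the relations that lie between a member of $\D$ and a definable member above it. That general problem is not settled here, and neither is the question of whether every strongly first order dependency is relativizable.

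\end{document}
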